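# Decorated marked surfaces with vortices: the $K(\pi,1)$ problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf S$ be a marked surface with vortices and non-empty boundary. Qiu and Zhou studied the fundamental group of its moduli space of framed quadratic differentials. We decide, for every $\mathbf S$, whether the higher homotopy groups vanish. They vanish in genus zero and for one exceptional torus, and in no other case. The components of the moduli space framed by the decorated surface are contractible exactly in genus zero. The positive part rests on Roushon's asphericity conjecture, which we prove for all non-closed orientable 2-orbifolds.

## 1. Introduction

### 1.1. Motivations

**From the fundamental group to the homotopy type.** Let $\mathbf S$ have genus $g$, $b\ge1$ boundary components, $m$ marked points and $p$ vortices, and let $\mathbf S_\triangle$ be its decorated version. Qiu–Zhou [QZ] identify three groups: the cluster braid group of $\mathbf S$, the braid twist group of $\mathbf S_\triangle$, and the fundamental group of the moduli space $\operatorname{FQuad}^\times(\mathbf S)$ of signed framed quadratic differentials. Their Theorem D states that each component $\operatorname{FQuad}^{\mathbb T}(\mathbf S_\triangle)$ of the decorated framed moduli space is simply connected.

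The question motivating that work is the analogue of the Kontsevich–Zorich conjecture [KZ]: is this component contractible? We answer it for all $\mathbf S$.

**Orbifold configuration spaces.** For the zeros of a differential, a vortex behaves as a cone point of order two. In genus zero the question is therefore about configuration spaces of orbifolds. The Fadell–Neuwirth argument fails for these, since forgetting a point is no longer a fibration. Roushon [Ro] conjectured that they are nevertheless aspherical whenever the orbifold is.

### 1.2. Half-discs in place of fibrations

**Construction A.** Give each of $n$ moving points a base point on the boundary of the orbifold. Choose disjoint discs $D_1,\dots,D_n$, each meeting the boundary in an interval around its base point. The braids in which the $j$-th point stays in $D_j$ form a subgroup of the pure orbifold braid group. The cosets of all such subgroups are called *cells*.

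The complex formed by the cells models the universal cover of the configuration space. Cells have the Helly property, because a failure would produce a polygon whose rotation number is both zero and non-zero. A local-to-global theorem then gives contractibility.

In positive genus we find an obstruction instead: a free abelian group of multitwists whose rank exceeds the complex dimension.

### 1.3. Context and results

Section 2 fixes notation. Section 3 proves the Helly property, and Section 4 deduces the following.

**Theorem B** (Theorem 4.4). *Let $\mathcal O$ be a connected orientable 2-orbifold that is not closed, with any number of cone points of any orders. Then its configuration space $\operatorname{Conf}_n(\mathcal O)$ is aspherical for every $n$.*

Section 5 proves the main result. We assume throughout that there is at least one decoration.

**Theorem C** (Theorems 5.1, 5.5 and 5.6).

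1. *If $g=0$, then $\operatorname{FQuad}^{\mathbb T}(\mathbf S_\triangle)$ is contractible.*
2. *If $g\ge1$ and $(g,b,m,p)\ne(1,1,1,0)$, then it is not aspherical.*
3. *If $(g,b,m,p)=(1,1,1,0)$, then it is aspherical but not simply connected. The unframed moduli space is a $K(\pi,1)$ for the Artin group of type $F_4$.*

*In particular, $\operatorname{FQuad}^{\mathbb T}(\mathbf S_\triangle)$ is contractible if and only if $g=0$.*

Part (3) shows that this one torus must be excluded from [QZ, Thm. D]. It has three decorations, so it lies outside the range of the presentation in [QZ, Thm. B]. The proof of Theorem C uses no theorem of [QZ].

For all but finitely many small surfaces, [BS, Thm. 1.3] shows that the principal component of the space of stability conditions on the associated 3-Calabi–Yau category covers the unframed moduli space. Combining this and the identifications of [QZ] with Theorem C gives the following.

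**Corollary D.** *In genus zero, $\operatorname{FQuad}^\times(\mathbf S)$ is a finite-dimensional classifying space for the cluster braid group, which is therefore torsion-free. Whenever [BS, Thm. 1.3] applies, the principal component of the stability space is aspherical if and only if $g=0$ or $(g,b,m,p)=(1,1,1,0)$.*

### 1.4. Comparison with other works

**Positive results.** Roushon [Ro] verified his conjecture for $\mathbb C$ with one cone point, for $\mathbb C^*$ with one cone point of order two, and for $\mathbb C$ with two cone points of order two. He deduced these cases from known $K(\pi,1)$ theorems for reflection arrangements, including types $D$, $\widetilde B$ and $\widetilde D$ [Br, CMS, PS]. Theorem B does not use those theorems. A proof of the $K(\pi,1)$ conjecture for all Artin groups has been announced in [OA]; we know of no reduction of Theorem B to it.

Checking the Helly property on cells is the method of Huang–Osajda [HO]. Our half-discs are related to the cut curves of Crisp–McCammond, used for $K(\pi,1)$ problems by Haettel [Ha]. The angle functions of §3.2 are gradings of arcs, as in [KS].

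**Negative results.** Chen–Huang–Qiu–Yu proved Theorem C(2) for $p=0$ in two ranges: $g=1$ [CHQY1], and $g\ge3$, $b=1$, $m$ odd [CHQY2]. In the second range they also find 2-torsion in higher homotopy groups, which our method does not detect. The comparison of abelian rank with dimension, and the hyperplane section in Lemma 5.3, come from [CHQY1]. What we add is a way to carry the excess rank to every genus, every boundary type and any number of vortices.

**What remains open.** As in [QZ], we do not treat closed surfaces, and we do not prove Roushon's conjecture for closed orbifolds. We also do not decide whether the stability space is simply connected when there are vortices.

## 2. Preliminaries

**Convention.** Coverings and homotopy groups of orbifolds are meant in the orbifold sense. *Aspherical* means that $\pi_k=0$ for $k\ge2$; this property is invariant under coverings. Configuration spaces are ordered. For standard facts on arcs and Dehn twists see [FM].

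### 2.1. Moduli spaces

Let the boundary components $\partial_1,\dots,\partial_b$ carry $m_1,\dots,m_b\ge1$ marked points. Put $k_i=m_i+2$ and
$$\aleph=4g+2p+2b+m-4\ge1 .$$
A point of $\operatorname{Quad}(\mathbf S)$ is a genus $g$ Riemann surface $X$ with distinct points $q_1,\dots,q_b,c_1,\dots,c_p$ and a section $\phi$ of
$$\omega_X^2\Big(\sum k_iq_i+2\sum c_j\Big).$$
The section must have $\aleph$ simple zeros $z_1,\dots,z_\aleph$, none at a $q_i$. No labels are remembered. A zero may lie at a vortex $c_j$, and then the differential has a simple pole there.

The orbifold charts are obtained by taking a square root of the coefficient of the double pole at each $c_j$ [BS]. So each divisor $z_i=c_j$ has isotropy $\mathbb Z_2$. The orbifold $\operatorname{Quad}(\mathbf S)$ is connected, and it is covered by the manifold $\operatorname{FQuad}^\times(\mathbf S)$. Labelling all zeros and poles gives a finite covering $\mathcal Q$.

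The group $\operatorname{MCG}(\mathbf S_\triangle)$ of [QZ] is the mapping class group of the decorated surface, modulo the squares of all Dehn twists about curves enclosing just one decoration and one vortex. The space $\operatorname{FQuad}^{\mathbb T}(\mathbf S_\triangle)$ is the connected covering of $\operatorname{Quad}(\mathbf S)$ belonging to the kernel of the monodromy
$$\pi_1\operatorname{Quad}(\mathbf S)\to\operatorname{MCG}(\mathbf S_\triangle).$$

### 2.2. Results used

**(F1) Diffeomorphisms and arcs** [ES, Gr, Pa]. Let $S$ be a compact surface with non-empty boundary and $A$ a finite set of interior points. The group of diffeomorphisms fixing $\partial S\cup A$ pointwise has contractible components. It is connected if $S$ is a disc and $|A|\le1$. The space of embeddings of finitely many disjoint proper arcs in $S\setminus A$, with given endpoints, has contractible components. Restricting diffeomorphisms to points or arcs is a locally trivial fibration.

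These statements persist if points may slide within fixed boundary intervals, since the diffeomorphisms of an interval fixing its ends form a contractible group.

**(F2) Helly graphs** [CCHO, Thm. 3.5]. Let $\Gamma$ be a connected graph, not necessarily locally finite, whose clique complex is simply connected. Suppose that every finite family of pairwise intersecting maximal cliques has a common vertex. Then every finite family of pairwise intersecting balls has a common vertex.

**(F3) Maskit coordinates** [Kr, MS]. For a pants decomposition $\mathcal C$ of a punctured surface, there are holomorphic functions $\tau_\gamma$ $(\gamma\in\mathcal C)$ on its Teichmüller space with the following property. After rescaling, the Dehn twist about $\gamma\in\mathcal C$ adds $1$ to $\tau_\gamma$ and fixes the other functions.

## 3. Half-discs in an orbifold

Let $\Sigma$ be a compact connected oriented surface with $\partial\Sigma\neq\emptyset$. Let $\mathcal O$ be $\Sigma$ with a finite set $A$ of interior cone points, and let $u\colon\mathbb U\to\Sigma$ be the universal orbifold covering. Thus $\mathbb U$ is a simply connected surface with boundary. A *lift* of a connected set is a component of its preimage.

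Fix disjoint open intervals $I_1,\dots,I_n\subset\partial\Sigma$ and points $o_j\in I_j$.

### 3.1. Half-discs and their intersections

**Definition 3.1.** A *half-disc* at $o_j$ is a closed disc $D\subset\Sigma$ that meets $\partial\Sigma$ in an interval of $I_j$ having $o_j$ in its interior. The rest of $\partial D$, the *frontier* $\operatorname{fr}D$, must be a piecewise smooth arc avoiding $A$.

A *system* $\mathbf D=(D_1,\dots,D_n)$ consists of disjoint half-discs $D_j$ at $o_j$. Its *size* $|\mathbf D|$ is the number of cone points it contains. Isotopies are through systems, so frontiers never cross $A$.

Put $W_j=\pi_1(\mathcal O,o_j)$. By van Kampen's theorem, the orbifold fundamental group $W_D$ of $D$ embeds in $W_j$. It is a free product with one cyclic factor for each cone point of $D$. Identify $W_j$ with the set of lifts of $o_j$. The cosets of $W_D$ are then the sets of lifts of $o_j$ that lie in one lift of $D$.

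The lifts of $\operatorname{fr}D$ are disjoint proper arcs, each separating $\mathbb U$. A lift $\widetilde D$ of $D$ is one of the pieces into which they cut $\mathbb U$, so it is contractible. Each frontier arc of $\widetilde D$ has an *inner* side, containing $\widetilde D$, and an *outer* side.

Finitely many half-discs or systems are in *minimal position* if their frontiers are smooth, are in general position, and form no bigon in $\Sigma\setminus A$. This can be achieved by isotopy, by removing innermost bigons.

For $D,D'$ at $o_j$ in minimal position, let $D\wedge D'$ be the component of $D\cap D'$ containing $o_j$. A Jordan curve in $D\cap D'$ bounds the same disc in $D$ and in $D'$. So all components of such intersections are discs, and $D\wedge D'$ is a half-disc.

**Lemma 3.2.** *Let $D,D'$ be half-discs at $o_j$ in minimal position.*

1. *A lift of $\operatorname{fr}D$ meets a lift of $\operatorname{fr}D'$ at most once.*
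2. *For any lifts, $\widetilde D\cap\widetilde D'$ is empty or connected. If it contains a lift of $o_j$, it is a lift of $D\wedge D'$.*
3. *$W_D\cap W_{D'}=W_{D\wedge D'}$.*

*Proof.* (1) Otherwise some lifts bound a bigon in $\mathbb U$. Take an innermost one. Another lift entering it would have to leave through the same side and would cut off a smaller bigon. So it is a complementary region of $u^{-1}(\operatorname{fr}D\cup\operatorname{fr}D')$.

A deck transformation preserving this bigon preserves a lift of $\operatorname{fr}D$, and hence is trivial. The bigon therefore projects homeomorphically to a bigon in $\Sigma\setminus A$, a contradiction.

(2) By (1), a frontier arc $\beta$ of $\widetilde D'$ cannot return to $\widetilde D$ after leaving it. So $\beta\cap\widetilde D$ is connected. Join two points of $\widetilde D\cap\widetilde D'$ by a generic path in $\widetilde D$. Each excursion out of $\widetilde D'$ starts and ends on a single frontier arc $\beta$, and can be replaced by a segment of $\beta\cap\widetilde D$.

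Thus a non-empty $\widetilde D\cap\widetilde D'$ is a component of $u^{-1}(D\cap D')$. This gives (2), and (3) follows. ∎

### 3.2. Rotation numbers

Fix a metric and a nowhere vanishing vector field $\xi$ on $\Sigma$. The *rotation number* of a closed piecewise smooth curve is the total change of the angle from $\xi$ to its tangent, divided by $2\pi$. Each corner contributes its turning angle in $(-\pi,\pi)$. By Hopf's theorem, the boundary of an embedded disc has rotation number $1$.

Orient each frontier as part of the boundary of its half-disc.

**Lemma 3.3.** *Take half-discs at $o_j$ in minimal position. Let a closed curve consist of segments of their frontiers, traversed all positively or all negatively. Suppose that it passes from $\operatorname{fr}D$ to $\operatorname{fr}D'$ only at corners of $D\wedge D'$. Then its rotation number is zero.*

*Proof.* Fix a real value $\theta_0$ of the angle from $\xi$ to $\partial\Sigma$ at $o_j$. Continuing it along $\partial D$ in the positive direction gives a real angle function $\theta_D$ on $\operatorname{fr}D$.

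Let $v$ be a corner of $D\wedge D'$ at which the frontiers cross. Join $o_j$ to $v$ by a smooth embedded arc $\eta$ through the interior of $D\wedge D'$. Take it normal to $\partial\Sigma$ at $o_j$ and transverse to both frontiers at $v$. Continue $\theta_0+\pi/2$ along $\eta$ to a value $\theta_\eta$ at $v$.

The arc $\eta$ and the part of $\partial D$ from $o_j$ to $v$ bound a disc. If $\epsilon\in(0,\pi)$ is its turning angle at $v$, Hopf's theorem reads
$$(\theta_D(v)-\theta_0)+\epsilon-(\theta_\eta-\theta_0-\pi/2)+\pi/2=2\pi .$$
Hence $\theta_D(v)-\theta_\eta\in(0,\pi)$. The same holds for $D'$, so $|\theta_{D'}(v)-\theta_D(v)|<\pi$.

The turning angle from $\operatorname{fr}D$ to $\operatorname{fr}D'$ at $v$ is therefore exactly $\theta_{D'}(v)-\theta_D(v)$. So the contributions of the segments and corners telescope to zero. ∎

### 3.3. The Helly property

**Proposition 3.4.** *Let $D^1,D^2,D^3$ be half-discs at $o_j$. If three cosets $w_iW_{D^i}$ intersect pairwise, they have a common element.*

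*Proof.* Put the half-discs in minimal position, and let $\widetilde D^i$ be the lifts corresponding to the cosets. By Lemma 3.2, $\widetilde D^i\cap\widetilde D^k$ is a lift of $D^i\wedge D^k$. Hence:

$(*)$ every crossing of a frontier arc of $\widetilde D^i$ with one of $\widetilde D^k$ projects to a corner of $D^i\wedge D^k$.

*Step 1: the three lifts have a common point.* Suppose not, and let $\{i,k,l\}=\{1,2,3\}$. The connected set $\widetilde D^k\cap\widetilde D^l$ misses $\widetilde D^i$. So it lies on the outer side of one frontier arc $\alpha_i$ of $\widetilde D^i$.

Both $\widetilde D^k$ and $\widetilde D^l$ meet the two sides of $\alpha_i$. So they meet $\alpha_i$ in non-empty intervals, and these intervals are disjoint. Let $\ell_i$ be the segment of $\alpha_i$ between them.

The segment $\ell_i$ leaves $\widetilde D^k$ across some frontier arc. By Lemma 3.2(1) it stays beyond that arc, and it ends in $\widetilde D^i\cap\widetilde D^l$. That arc is therefore $\alpha_k$. Thus $\ell_i$ joins $\alpha_i\cap\alpha_k$ to $\alpha_i\cap\alpha_l$, on the outer sides of $\alpha_k$ and $\alpha_l$.

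The three segments bound a triangle $P\subset\mathbb U$. The open inner side of each $\alpha_i$ is connected, misses $\partial P$ and reaches $\partial\mathbb U$. So $P$ lies on the outer side of each $\alpha_i$, and $\partial P$ traverses all three segments negatively. By $(*)$ and Lemma 3.3, $u(\partial P)$ has rotation number $0$.

On the other hand, the lift of $\xi$ has index $1-e$ at a point over a cone point of order $e$. By the Poincaré–Hopf theorem on $P$, the same rotation number equals
$$1+\sum(e-1)\ge1,$$
where the sum runs over such points of $P$. This is a contradiction.

*Step 2: the common part contains a lift of $o_j$.* A component of $\widetilde D^1\cap\widetilde D^2\cap\widetilde D^3$ is a lift of a component $Q$ of $D^1\cap D^2\cap D^3$, and $Q$ is a disc.

Suppose $o_j\notin Q$. Then $Q$ misses $\partial\Sigma$, since the three half-discs meet $\partial\Sigma$ in intervals of $I_j$ containing $o_j$. So $\partial Q$ consists of positively traversed frontier segments. By $(*)$ and Lemma 3.3 its rotation number is $0$, contradicting Hopf's theorem.

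Hence $o_j\in Q$, and every lift of $Q$ contains a lift of $o_j$. ∎

## 4. Asphericity of orbifold configuration spaces

We have $\operatorname{Conf}_n(\mathcal O)=Y/\pi_1(\mathcal O)^n$, where
$$Y=\{x\in\mathbb U^n : u(x_i)\ne u(x_j)\text{ for }i\ne j\}.$$
Allowing boundary points does not change the homotopy type. Let $\widetilde Y$ be the universal cover of $Y$. Put $o=(o_1,\dots,o_n)$ and $\Pi=\pi_1(\operatorname{Conf}_n(\mathcal O),o)$. The inclusion into $\mathcal O^n$ induces a homomorphism $\lambda\colon\Pi\to\prod_jW_j$.

### 4.1. The complex of cells

For a system $\mathbf D$, let $\Pi_{\mathbf D}\le\Pi$ be the image of the orbifold fundamental group of $\prod_jD_j$. It depends only on the isotopy class of $\mathbf D$, and $\lambda$ maps it isomorphically onto $\prod_jW_{D_j}$. A *cell* is a coset $g\Pi_{\mathbf D}$.

Each component of the preimage of $\prod_j D_j$ in $\widetilde Y$ is a copy of $\prod_j\widetilde D_j$, so it is contractible. The lifts of $o$ that it contains form a coset of $\Pi_{\mathbf D}$.

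**Proposition 4.1.**

1. *A non-empty intersection of two cells is a cell.*
2. *Finitely many pairwise intersecting cells have a common element.*
3. *For three pairwise intersecting cells, some cell contains all three pairwise intersections.*
4. *If $\Pi_{\mathbf D}\subseteq\Pi_{\mathbf D'}$, then $\mathbf D$ can be isotoped into $\mathbf D'$. If moreover $|\mathbf D|=|\mathbf D'|$, the two systems are isotopic.*

*Proof.* Put the systems involved in minimal position, and write $\mathbf D\wedge\mathbf D'=(D_j\wedge D_j')_j$.

(1) Let $g\in\Pi_{\mathbf D}\cap\Pi_{\mathbf D'}$. By Lemma 3.2(3), $\lambda(g)=\lambda(g')$ for some $g'\in\Pi_{\mathbf D\wedge\mathbf D'}$. Since $\lambda$ is injective on $\Pi_{\mathbf D}$, we get $g=g'$. Thus $\Pi_{\mathbf D}\cap\Pi_{\mathbf D'}=\Pi_{\mathbf D\wedge\mathbf D'}$. This also shows that $\lambda(C\cap C')=\lambda(C)\cap\lambda(C')$ for intersecting cells $C,C'$.

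(2) Let $C^1,C^2,C^3$ intersect pairwise. Proposition 3.4, applied in each factor, gives $w\in\bigcap_i\lambda(C^i)$. Each $C^i\cap C^k$ contains a preimage of $w$. These preimages coincide, because $\lambda$ is injective on each cell. For larger families, replace two members by their intersection and use induction.

(3) By (2) we may assume that the cells are subgroups $\Pi_{\mathbf D^i}$. Put
$$E_j=(D^1_j\wedge D^2_j)\cup(D^1_j\wedge D^3_j)\cup(D^2_j\wedge D^3_j).$$
Any two pairs from $\{1,2,3\}$ share an index $i$. So a piece of $E_j$ and a piece of $E_{j'}$ lie in $D^i_j$ and $D^i_{j'}$ for a common $i$. Hence the sets $E_j$ are disjoint.

Lift the three discs $D^i_j$ to the universal cover of the surface $\Sigma$, at one lift of $o_j$. Any two pieces of $E_j$ lie in a common $D^i_j$, so their lifts agree on the overlap. Hence $E_j$ lifts, and every loop in it is contractible in $\Sigma$.

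Thickening $E_j$ and filling its holes therefore gives a half-disc. The holes lie in the interior of $\Sigma$, so they cannot contain another $E_{j'}$. We obtain a system whose group contains the three pairwise intersections.

(4) By (1), $W_{D_j\wedge D_j'}=W_{D_j}$, so $D_j\wedge D'_j$ contains every cone point of $D_j$. Thus $D_j$ shrinks, within itself, to a half-disc inside $D_j'$. If the sizes agree, then $D_j'$ shrinks to the same half-disc. ∎

By (4), a cell has a well-defined size, and size increases strictly along chains of cells. So every finite subset of a cell lies in a smallest cell.

Let $\mathcal K$ be the simplicial complex with vertex set $\Pi$ whose simplices are the finite non-empty subsets of cells.

**Corollary 4.2.** *Every simply connected component of $\mathcal K$ is contractible.*

*Proof.* We first show by induction that every finite clique $\sigma$ lies in a cell. If $|\sigma|\ge3$, choose three elements $g_i\in\sigma$ and cells $C^i\supseteq\sigma\setminus\{g_i\}$. These cells intersect pairwise, and each element of $\sigma$ lies in two of them. Proposition 4.1(3) gives a cell containing $\sigma$. So $\mathcal K$ is the clique complex of its 1-skeleton.

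Chains of cells have bounded length, so infinite cliques also lie in cells. The maximal cliques are therefore cells. By Proposition 4.1(2), (F2) applies to a simply connected component.

Fix a vertex $g_0$ and a finite set $V$ of vertices of that component. Let $v\in V$ be at maximal distance $r\ge1$ from $g_0$. Consider the ball of radius $r-1$ about $g_0$, and the unit balls about $v$ and about its neighbours in $V$. These balls intersect pairwise, so they contain a common vertex $w$.

On the subcomplex spanned by $V$, replacing $v$ by $w$ is a simplicial map contiguous to the inclusion. It lowers the number of vertices at distance $r$. Repeating this contracts the subcomplex to $g_0$. ∎

### 4.2. Comparison with the universal cover

**Proposition 4.3.** *Every component of $\mathcal K$ is weakly homotopy equivalent to $\widetilde Y$.*

*Proof.* Let $\mathcal H$ be the identity component of the group of diffeomorphisms of $\Sigma$ that fix the points $o_j$ and the set $\partial\Sigma\setminus\bigcup I_j$ pointwise. Its elements need not preserve $A$.

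Ignoring $A$, choose nested half-discs $B_j(t)$ at $o_j$, for $0\le t\le1$. We require that their frontiers sweep out a product strip and that the $B_j(1)$ are disjoint. Choose interior points $y_j\in B_j(0)$, and put
$$\mathcal Z=\{(h,\tilde x)\in\mathcal H\times\operatorname{int}\widetilde Y : h(y_j)=u(x_j)\text{ for all }j\},$$
where $x\in Y$ is the image of $\tilde x$.

By (F1), $\mathcal Z\to\operatorname{int}\widetilde Y$ is a fibre bundle whose fibre has contractible components. The base is simply connected, so every component of $\mathcal Z$ is weakly equivalent to $\widetilde Y$. It remains to compare $\mathcal Z$ with $\mathcal K$.

*Step 1: an open cover.* Define $\rho\colon\Sigma\to[0,1]$ to be $0$ on each $B_j(0)$, $t$ on each $\operatorname{fr}B_j(t)$, and $1$ elsewhere. Put $N=|A|$. Let $\rho_1\le\dots\le\rho_N$ be the values of $\rho$ on $h^{-1}(A)$, and set $\rho_0=0$ and $\rho_{N+1}=1$. The open sets
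$$\mathcal Z_k=\{\rho_k<\rho_{k+1}\},\qquad 0\le k\le N,$$
cover $\mathcal Z$.

For $J=\{j_0<\dots<j_r\}$ put $\mathcal Z_J=\bigcap_{k\in J}\mathcal Z_k$. Fix $0<t_0<\dots<t_r<1$, and let $\mathcal Z'_J\subset \mathcal Z_J$ be defined by
$$\rho_{j_i}<t_i<\rho_{j_i+1}\qquad(0\le i\le r).$$
This inclusion is a homotopy equivalence. To see this, let $\mathbf t=(t_i)$ vary and consider all triples $(h,\tilde x,\mathbf t)$ satisfying these inequalities. They form an open subset of $\mathcal Z_J\times\mathbb R^{r+1}$ with non-empty convex fibres over $\mathcal Z_J$. They also form a trivial bundle with fibre $\mathcal Z'_J$ over the open simplex of all $\mathbf t$. The trivialisation precomposes $h$ with reparametrisations of the strips.

*Step 2: the components of $\mathcal Z_J'$.* A point of $\mathcal Z'_J$ gives nested systems $\mathbf D^i=(h(B_j(t_i)))_j$ of sizes $j_i$. Restricting $h$ to the frontier arcs maps $\mathcal Z'_J$ to a space $\mathcal A$ of embedded arcs in $\Sigma\setminus A$. This map is a fibre bundle, since small isotopies supported away from $A$ lift to $\widetilde Y$.

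By (F1), the components of $\mathcal A$ are contractible. They correspond to the isotopy classes of nested systems of these sizes. Every class occurs, because all nested systems are isotopic once $A$ is forgotten.

A fibre of $\mathcal Z'_J\to\mathcal A$ is in turn a bundle over the preimage of $\prod_j\operatorname{int}D^0_j$ in $\widetilde Y$. Its fibre is the subgroup of $\mathcal H$ fixing the frontier arcs and the points $y_j$. The arcs cut $\Sigma$ into discs containing at most one $y_j$, and one copy of $\Sigma$. On that copy, the elements of the subgroup are isotopic to the identity. So the subgroup is contractible by (F1).

Hence the components of $\mathcal Z_J$ are weakly contractible. They correspond to pairs consisting of an isotopy class of nested systems and a coset $g\Pi_{\mathbf D^0}$.

*Step 3: the nerve.* Such a pair gives a chain of cells
$$g\Pi_{\mathbf D^0}\subset\dots\subset g\Pi_{\mathbf D^r}.$$
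Every chain with these sizes arises from exactly one pair. For existence, apply Proposition 4.1(4) from the top of the chain downwards. For uniqueness, make the largest systems coincide by an isotopy. Then apply Proposition 4.1(4) inside each of their half-discs, and continue downwards.

Passing to a subset of $J$ corresponds to passing to a subchain. By the nerve theorem, $\mathcal Z$ is weakly equivalent to the order complex of the poset of cells.

Finally, send each simplex of $\mathcal K$ to the smallest cell containing it. The simplices sent below a given cell $C$ form the full simplex on $C$, which is contractible. By Quillen's Theorem A, $\mathcal K$ is homotopy equivalent to the same order complex. ∎

**Theorem 4.4.** *If $\mathcal O$ is a connected orientable 2-orbifold that is not closed, then $\operatorname{Conf}_n(\mathcal O)$ is aspherical.*

*Proof.* Suppose first that $\mathcal O$ is compact with boundary. By Proposition 4.3, the components of $\mathcal K$ are simply connected. By Corollary 4.2 they are contractible, and hence so is $\widetilde Y$.

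In general, any sphere in $\operatorname{Conf}_n(\mathcal O)$ lies in the configuration space of a compact connected suborbifold with non-empty boundary. It is null-homotopic there. ∎

## 5. Application to moduli spaces of quadratic differentials

### 5.1. Genus zero

**Theorem 5.1.** *If $g=0$, then $\operatorname{FQuad}^{\mathbb T}(\mathbf S_\triangle)$ is contractible.*

*Proof.* Put $q_1=\infty$. After rescaling the coordinate,
$$\phi=\frac{\prod_i(x-z_i)}{\prod_{i\ge2}(x-q_i)^{k_i}\prod_j(x-c_j)^2}\,dx^2 .$$
The coordinate is unique up to translations and $m_1$-th roots of unity. Let $\mathcal B$ be the orbifold of all tuples $(q_2,\dots,q_b;c;z)$ that occur. Then $\mathcal B\simeq\mathcal B/\mathbb C$, and $\mathcal B/\mathbb C$ is a finite covering of $\operatorname{Quad}(\mathbf S)$.

Forgetting the zeros is a locally trivial fibration
$$\operatorname{Conf}_\aleph(\mathcal O)\to\mathcal B\to\operatorname{Conf}_{b-1+p}(\mathbb C).$$
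Here $\mathcal O$ is $\mathbb C\setminus\{q_2,\dots,q_b\}$ with cone points of order two at the $c_j$. By Theorem 4.4, $\mathcal B$ is aspherical.

It remains to see that the monodromy is injective. An element of its kernel fixes all labels and the marked points on $\partial_1$, so it lies in $\pi_1\mathcal B$. This group is the pure braid group on the points $q_2,\dots,q_b,c_j,z_i$, modulo the squares of twists about curves enclosing just one $z_i$ and one $c_j$.

Cap off $\partial_2,\dots,\partial_b$ with punctured discs. This maps the monodromy image of $\pi_1\mathcal B$ back to $\pi_1\mathcal B$, and the composite is the identity. So the kernel is trivial. ∎

### 5.2. Twist lattices

For a signature $\kappa$ with $s$ entries, let $\mathcal P_g(\kappa)\subset\mathcal M_{g,s}$ be the stratum of quadratic differentials up to scale, with labelled zeros and poles.

**Definition 5.2.** A *twist lattice* in $\mathcal P_g(\kappa)$ is a subgroup of its fundamental group, at some base point, that the monodromy maps injectively into the free abelian group generated by the Dehn twists about a multicurve.

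**Lemma 5.3.** *The stratum $\mathcal P_1(1^k,-k)$ has a twist lattice of rank $k+1$ if $k\ge4$, and one of rank $3$ if $k=3$.*

*Proof.* Put
$$M=\{z\in\mathbb C^k: z_i\ne0,\ z_i\ne z_j\},\qquad M^0=M\cap\Big\{\sum z_i=0\Big\}.$$
Both sets are cones, so up to homotopy we may impose $|z_i|<1/4$. For $z\in M^0$, Abel's theorem gives a differential on $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with zeros $z_i$ and a pole of order $k$ at $0$. Letting $\tau$ run over $2\sqrt{-1}+\mathbb R/\mathbb Z$ gives a map
$$S^1\times M^0\to\mathcal P_1(1^k,-k).$$

The monodromy of the circle is the twist about a horizontal curve missing the disc $|z|\le1/4$. The monodromy of $\pi_1M^0$ factors through $\pi_1M$, the pure braid group of the $k+1$ points in this disc.

Consider $k$ nested curves, the $j$-th of which encloses $0,z_1,\dots,z_j$. Together with the horizontal curve they form a pants decomposition. So for $k\ge4$ it suffices to show that $\pi_1M^0\to\pi_1M$ is an isomorphism.

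The one-dimensional flats of the arrangement defining $M$ are spanned by non-zero vectors with entries in $\{0,1\}$. The hyperplane $\sum z_i=0$ contains none of them, so it is transverse to all flats in $\mathbb P^{k-1}$. The Zariski–Lefschetz theorem [HL, DP] says that such a hyperplane section preserves the fundamental group of the complement when $k-1\ge3$. Finally, the coordinate $z_1$ splits both $M$ and $M^0$ as $\mathbb C^*$ times their projectivisations.

For $k=3$, take the circle, the central rotation of $M^0$, and a meridian of $z_1=z_2$. These loops commute, and they give twists about three disjoint, pairwise non-isotopic curves. ∎

**Lemma 5.4.** *Suppose that $\kappa$ contains a simple zero and that $\mathcal P_g(\kappa)$ has a twist lattice of rank $r$. Then $\mathcal P_{g+1}(\kappa,1^4)$ has one of rank $r+7$. Its multicurve consists of the old one and of curves in a handle that replaces a small disc around the chosen zero.*

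*Proof.* Let $\phi'\in\mathcal P'=\mathcal P_g(\kappa)$ have the chosen zero $z$, and let $\phi''\in\mathcal P''=\mathcal P_1(1^5,-5)$ have the pole $q$. Both orders are odd. So there are local coordinates with
$$\phi'=v\,dv^2,\qquad \phi''=w^{-5}dw^2,$$
unique up to cube roots of unity [St, §6].

Plumb the two surfaces by $vw=t$, for small $t\neq0$. On the neck we have $\phi'=t^3\phi''$. So these two differentials glue to a point of $\mathcal P_{g+1}(\kappa,1^4)$.

Rescaling $\phi'$ or $\phi''$ rescales $v$ or $w$ linearly. The glued point therefore depends only on the two projective classes and on $t\,\partial_v\otimes\partial_w\in T_z\otimes T_q$. We obtain a map to $\mathcal P_{g+1}(\kappa,1^4)$ from a punctured disc bundle $\mathcal N$ over $\mathcal P'\times\mathcal P''$.

The map $\pi_1\mathcal N\to\pi_1\mathcal P'\times\pi_1\mathcal P''$ is onto, and its kernel is generated by the fibre class. The monodromy of $\pi_1\mathcal N$ preserves the neck, and sends the fibre class to the twist about the neck. Cutting along the neck recovers the monodromies of $\mathcal P'$ and $\mathcal P''$. The kernel of cutting is the infinite cyclic group generated by that twist.

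Take the given lattice in $\pi_1\mathcal P'$, and the lattice of rank $6$ in $\pi_1\mathcal P''$ from Lemma 5.3. The preimage of their product in $\pi_1\mathcal N$ then maps injectively into a group of multitwists. Its rank is $r+6+1$. ∎

### 5.3. Positive genus

**Theorem 5.5.** *If $g\ge1$ and $(g,b,m,p)\ne(1,1,1,0)$, then $\operatorname{Quad}(\mathbf S)$ is not aspherical.*

*Proof.* Let $\mathcal P=\mathcal Q/\mathbb C^*$. By Riemann–Roch it has dimension
$$d=2g-3+\aleph+p+b .$$
It contains $\mathcal P_g(\kappa)$, for $\kappa=(1^\aleph,-2^p,-k_1,\dots,-k_b)$, as the complement of the divisors $z_i=c_j$.

The leading coefficient at $q_1$ identifies $\mathcal Q\to\mathcal P$ with the pull-back of a $\mathbb C^*$-bundle on $\mathcal M_{g,1}$. That bundle is trivial over Teichmüller space. So, componentwise, the universal cover of $\mathcal Q$ is $\mathbb C\times\widetilde{\mathcal P}$. In particular $\widetilde{\mathcal P}$ is a manifold, and it suffices to show that it is not contractible.

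*Step 1: a twist lattice of rank $d+1$.* Raising the genus by one, with the same poles, raises $d$ by $6$. Lemma 5.4 raises the rank by $7$.

If $b=1$ and $p=0$, start in genus one, where $d=k_1=m+2$. Lemma 5.3 gives rank $d+1$ if $m\ge2$, and rank $d$ if $m=1$. When $m=1$ we have $g\ge2$, so Lemma 5.4 is applied at least once.

Otherwise start in genus zero. There $\aleph\ge1$ and $s=\aleph+p+b\geq3$, and the stratum is $\mathcal M_{0,s}$. Any pants decomposition gives a twist lattice of rank $s-3=d$. Choose one disjoint from nested curves $\beta_1,\dots,\beta_p$, where $\beta_j$ bounds a disc containing exactly $q_1,c_1,\dots,c_j$. Then apply Lemma 5.4 $g$ times. The handles are attached outside these discs.

In both cases $\mathcal P_g(\kappa)$ has a twist lattice $\Lambda\cong\mathbb Z^{d+1}$. We may take its multicurve $\mathcal C$ to contain the $\beta_j$.

*Step 2: the lattice survives collisions.* Forgetting the vortices, respectively the zeros, gives holomorphic maps defined on all of $\mathcal P$:
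$$f_1\colon\mathcal P\to\mathcal M_{g,\aleph+b},\qquad f_2\colon\mathcal P\to\mathcal M_{g,b+p}.$$
Each sends the multitwists about $\mathcal C$ to multitwists about one fixed pants decomposition.

The curves of $\mathcal C$ other than the $\beta_j$ lie outside $\beta_p$. They stay essential and pairwise non-isotopic when the vortices are forgotten, so $f_1$ records their exponents. Since $g\ge1$, the $\beta_j$ stay essential and pairwise non-isotopic when the zeros are forgotten. So if the other exponents vanish, $f_2$ records those of the $\beta_j$.

Hence $(f_{1*},f_{2*})$ embeds $\Lambda$ in a product $\mathbb Z^K$ of two groups of multitwists. In particular $\Lambda$ embeds in $\pi_1\mathcal P$.

*Step 3: the contradiction.* Lift $f_1$ and $f_2$ to maps from $\widetilde{\mathcal P}$ to the Teichmüller spaces. By (F3), we get a holomorphic map $\tau\colon\widetilde{\mathcal P}\to\mathbb C^K$ that is equivariant for $\Lambda\subset\mathbb Z^K$ acting by translations. Choose $d+1$ coordinates $\tau_0,\dots,\tau_d$ on which $\Lambda$ still projects injectively.

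Suppose that $\widetilde{\mathcal P}$ is contractible. Then the complex manifold $\widetilde{\mathcal P}/\Lambda$ is homotopy equivalent to a torus of real dimension $d+1$. The forms $d\tau_0,\dots,d\tau_d$ descend to it, and their classes are a basis of $H^1(\widetilde{\mathcal P}/\Lambda;\mathbb C)$.

So $d\tau_0\wedge\dots\wedge d\tau_d$ represents a non-zero cohomology class. But it is a holomorphic $(d+1)$-form on a manifold of complex dimension $d$, so it vanishes. This is a contradiction. ∎

### 5.4. The exceptional torus

**Theorem 5.6.** *If $(g,b,m,p)=(1,1,1,0)$, then $\operatorname{Quad}(\mathbf S)$ is a $K(\pi,1)$ for the Artin group of type $F_4$, and its monodromy is not injective.*

*Proof.* Take a Weierstrass equation with origin at the triple pole, and let $\omega$ be its invariant differential. Then $\phi=(\alpha y+\beta x+\gamma)\,\omega^2$ with $\alpha\ne0$.

The admissible changes of coordinates are $x=\mu^2x'+r$ and $y=\mu^3y'+sx'+t$, and they give $\omega'=\mu\omega$. Exactly one of them brings the data to the form
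$$y^2+a_1xy+a_3y=x^3+a_4x+a_6,\qquad\phi=y\,\omega^2 .$$
So $\operatorname{Quad}(\mathbf S)$ is the set of $(a_1,a_3,a_4,a_6)\in\mathbb C^4$ for which this cubic is smooth and transverse to the line $y=0$.

This set is the discriminant complement in the miniversal deformation of the boundary singularity $F_4$. By [Ar], it is the regular orbit space of the Weyl group of type $F_4$. By [Br, De], it is a $K(\pi,1)$ for the Artin group. As it is a smooth affine variety of dimension $4$, this group has cohomological dimension at most $4$, and so contains no $\mathbb Z^5$.

We show that the monodromy image does contain $\mathbb Z^5$. Use the family of Lemma 5.3 with $k=3$, starting from a small equilateral triangle $z_1,z_2,z_3$ centred at $0$. Moving two vertices towards their midpoint and exchanging them there preserves $\sum z_i=0$. So, modulo the boundary twist, the image contains the half twists $\sigma_1,\sigma_2$ along two sides. Rescaling $\phi$ gives the boundary twist itself.

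The image therefore contains the Dehn twists about five curves:

- the curve around two zeros, whose twist is $\sigma_1^2$;
- the curve around three zeros, whose twist is $(\sigma_1\sigma_2)^3$;
- the curve around the three zeros and the pole;
- the horizontal curve;
- the boundary.

These curves are disjoint and pairwise non-isotopic, so their twists generate $\mathbb Z^5$. Hence the monodromy is not injective. ∎

Since $\operatorname{FQuad}^{\mathbb T}(\mathbf S_\triangle)$ is the covering of $\operatorname{Quad}(\mathbf S)$ belonging to the kernel of the monodromy, Theorems 5.1, 5.5 and 5.6 prove Theorem C.
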